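\documentclass[11pt,twoside]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\allowdisplaybreaks

\def\sph{{\mathbb S}}
\def\ce{{\mathscr E}}
\def\cq{{\mathscr Q}}
\def\ez{\varepsilon}
\def\vz{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf A dimension-free improvement of the Choi--Wang inequality\\
for minimal hypersurfaces of bounded volume\footnotetext{2020 {\it Mathematics
Subject Classification}. 53C42; 58J50; 58J35; 49Q20
\endgraf{\it Key words and phrases}. Minimal hypersurface; first eigenvalue;
stationary varifold; Poincar\'e inequality; heat kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

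\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Let $\Sigma$ be a closed embedded minimal hypersurface of
the unit sphere $\sph^{n+1}$, $n\ge2$, with volume $\Theta|\sph^n|$. It is proved that
$\lambda_1(\Sigma)\ge(\frac12+c\,\Theta^{-6})n$, where $c>0$ is an absolute constant.
Thus a volume bound alone improves the coefficient of $n$ in the Choi--Wang inequality,
uniformly in the dimension. No bound on the curvature is needed, and the same
Poincar\'e inequality holds for every stationary integral $n$-varifold in $\sph^{n+1}$.
\end{minipage}
\end{center}

\section{Introduction}
Let $\sph^{n+1}$ be the unit sphere, $n\ge2$, and let $V$ be a nonzero integral
$n$-varifold in $\sph^{n+1}$, with weight measure $\|V\|$. At $\|V\|$-almost every point,
$V$ has a unit normal $\nu$, defined up to sign, and we write
$\nabla^Vf=\nabla f-(\nabla f\cdot\nu)\nu$. The varifold is called stationary if
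$$\int\big[\dv\xi-\nabla\xi(\nu,\nu)\big]\,d\|V\|=0$$
for all smooth vector fields $\xi$ on $\sph^{n+1}$; see \cite{al}. In this case its
normalized volume
$$\Theta:=\frac{\|V\|(\sph^{n+1})}{|\sph^n|}$$
is at least $1$. The basic example is a closed embedded minimal hypersurface $\Sigma$.

The coordinate functions show that the first positive eigenvalue of $-\Delta_\Sigma$
satisfies $\lambda_1(\Sigma)\le n$, and Yau \cite[Problem 100]{yau} conjectured that
equality always holds. The following lower bound was obtained by Choi and Wang \cite{cw}
from Reilly's formula \cite{re}.

\begin{thm}\label{t1.1}
Every closed embedded minimal hypersurface $\Sigma\subset\sph^{n+1}$ satisfies
$\lambda_1(\Sigma)\ge n/2$.
\end{thm}

The conjecture has been verified for several classes, among them certain symmetric surfaces
\cite{cs}, isoparametric hypersurfaces \cite{ty} and, recently, hypersurfaces of constant
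scalar curvature \cite{ch}. A proof in general proposed by Zeng is mentioned in \cite{ch};
we have not examined it, and nothing below depends on it.

For general $\Sigma$, Theorem \ref{t1.1} was improved in \cite{dss,jtz,yu,zh} by terms
involving the second fundamental form $A$. If $\Sigma$ is not totally geodesic, the results
of Yu \cite{yu} and Zhao \cite{zh} give, respectively,
$$\lambda_1(\Sigma)\ge\frac n2+\frac{n^2}{270\max|A|^2}\quad\mbox{and}\quad
\lambda_1(\Sigma)\ge\frac n2+cn\,\frac{\sqrt n+\min|A|}{\max|A|}.$$
These gains disappear when the curvature concentrates, and this can happen with bounded
volume. For instance, Lawson's surfaces $\xi_{g,1}$ \cite{la} have area less than $8\pi$
\cite{ku}, while their curvature is unbounded as $g\to\infty$. In the other direction,
$\Theta\le C(1+\max|A|/\sqrt n)$; see \cite[Section 2]{zh}. It is therefore natural to ask
whether a bound on $\Theta$ alone improves the coefficient $1/2$, by an amount that does not
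deteriorate as $n\to\infty$. We show that it does.

\begin{thm}\label{t1.2}
There exists an absolute constant $c>0$ with the following property. Let $n\ge2$ and let $V$
be a nonzero stationary integral $n$-varifold in $\sph^{n+1}$ with normalized volume $\Theta$.
Then
\begin{equation}\label{1.1}
\int|\nabla^Vf|^2\,d\|V\|\ge\Big(\frac12+\frac c{\Theta^6}\Big)n\int f^2\,d\|V\|
\end{equation}
for all $f\in C^\infty(\sph^{n+1})$ with $\int f\,d\|V\|=0$. In particular, every closed
embedded minimal hypersurface $\Sigma$ of volume $\Theta|\sph^n|$ satisfies
$$\lambda_1(\Sigma)\ge\Big(\frac12+\frac c{\Theta^6}\Big)n.$$
\end{thm}

Theorem \ref{t1.2} does not settle Yau's conjecture. We also have not been able to remove the
dependence on $\Theta$, and the exponent $6$ is not optimized.

A varifold need not have a tubular neighborhood, so the collar estimates of
\cite{ch,dss,yu,zh} do not apply. Covering arguments must also be avoided, since their
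constants depend on $n$. We work instead with the heat semigroup of the ambient sphere.
Lemma \ref{l2.5} gives a Reilly-type identity localized at frequencies above $1/r$. When
$r=\infty$, it is a version of the identity for single-layer potentials used by Chen
\cite{ch}. For a nonnegative density, the localized identity contains a positive term of
order $r$. We show that this term cannot be balanced when the density is close to the absolute
value of a suitable almost extremal function for Theorem \ref{t1.1}.

The required regularity of that function comes from differentiating its Dirichlet energy
weighted by the heat kernel. Such functionals, together with the Poincar\'e inequality for the
heat kernel measure, were used for gradient estimates by Caffarelli and Kenig \cite{ck}, by
Koskela, Rajala and Shanmugalingam \cite{krs} and, for equations with a right-hand side, by
Jiang \cite{ji}. Our equation is in nondivergence form and has no uniform ellipticity. It
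satisfies only the borderline case of the condition of Cordes \cite{co}.

Section 2 collects the heat kernel estimates and proves the localized identity. Theorem
\ref{t1.2} is proved in Section 3, and Section 4 gives consequences for surfaces and for
minimal cones.

The letters $C$ and $c$ stand for positive absolute constants whose values may change at each
occurrence. In particular, they never depend on $n$ or $V$.

\section{Preliminaries}
From now until the end of Section 3, we dilate the sphere and work on the sphere
$X\subset\mathbb R^{n+2}$ of radius $\sqrt n$. This removes the factor $n$ from \eqref{1.1}.
We write $d=n+1$, $I$ for the metric of $X$, and $m$ for its volume measure normalized by
$m(X)=1$. Then $\mathrm{Ric}=I$. Unless another measure is indicated, integrals,
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $m$. Tensors carry the Hilbert--Schmidt norm,
with inner product denoted by a colon. Let $\sigma$ be $\|V\|$ divided by the volume of an
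equator, so that $\sigma(X)=\Theta$.

\subsection{Heat kernels and tensors on the sphere}
Let $P_s=e^{s\Delta}$, with kernel $K_s(x,y)$. Since $\mathrm{Ric}=I$, we have the Poincar\'e
inequality for the heat kernel measure and hypercontractivity (see \cite[Chapters 4, 5]{bgl}):
\begin{gather}
P_s(\vz^2)-(P_s\vz)^2\le2sP_s|\nabla\vz|^2,\label{2.1}\\
\|P_s\vz\|_{L^q(m)}\le\|\vz\|\quad\mbox{for }2\le q\le1+e^{2s}.\label{2.2}
\end{gather}
Hamilton's matrix Harnack inequality \cite{ha} says that $K=K_s(x,\cdot)$ satisfies
\begin{equation}\label{2.3}
\nabla^2K\ge\frac{\nabla K\otimes\nabla K}K-\frac K{2s}\,I.
\end{equation}

On tensors, we let $P_s=e^{s\Delta_L}$, where $\Delta_L\le0$ is the Lichnerowicz Laplacian.
We use the following standard facts; see \cite{be,sw}.

1. $\Delta_L$ is the Casimir operator of $SO(n+2)$. Hence $P_s$ is an average of pull-backs by
rotations, against a strictly positive density, and it commutes with $\nabla$, contractions and
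permutations of indices.

2. $-\Delta_L=\nabla^*\nabla+\mathcal R$, where $\mathcal R\ge0$ pointwise. For a symmetric
$2$-tensor $Z$ with trace-free part $Z^\circ$, one has $\mathcal RZ=\frac{2d}nZ^\circ$.

By the second fact and semigroup domination \cite{hsu},
\begin{equation}\label{2.4}
|P_sZ^\circ|\le e^{-2s}P_s|Z^\circ|.
\end{equation}

The next lemma is a comparison with the equator, of the type introduced by Cheng, Li and Yau
\cite{cly}. We give the proof because absolute constants are needed.

\begin{lem}\label{l2.1}
There exists an absolute constant $c_0>0$ such that, for $0<s\le1$,
$$P_s\sigma\le\frac{C\Theta}{\sqrt s}\ \mbox{ on }X,\qquad
P_s\sigma\ge\frac{2c_0}{\sqrt s}\ \mbox{ on }\supp\sigma.$$
\end{lem}
\begin{proof}
Fix $p\in X$ and put $z=x\cdot p/n\in[-1,1]$ and $a=n|\nabla^Vz|^2\in[0,1-z^2]$. Stationarity,
applied to $\nabla(\vz(z))$, gives
\begin{equation}\label{2.5}
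\int\big[a\vz''(z)-nz\vz'(z)\big]\,d\sigma=0.
\end{equation}
Let $\sigma_0$ be the uniform probability measure on an equator through $p$. Let $\omega$ and
$\omega_0=c_n(1-z^2)^{n/2-1}dz$ be the images of $\sigma$ and $\sigma_0$ under $z$. Write
$K_s(p,\cdot)=k(z)$ and $b(s)=\int k\,d\omega_0=P_s\sigma_0(p)$. Differentiating the Gegenbauer
expansion shows that $k'$ is a positive multiple of the heat kernel of a sphere of dimension
$d+2$. Hence $k$ is increasing and convex.

Solving the zonal Poisson equation on $\sph^n$, we find $\vz\in C^\infty[-1,1]$ with
$(1-z^2)\vz''-nz\vz'=b(s)-k$. Then $h=\vz''$ satisfies
$$(1-z^2)h''-(n+4)zh'-2(n+1)h=-k''\le0,$$
which excludes a negative minimum of $h$, both in $(-1,1)$ and at $\pm1$. By \eqref{2.5},
$$\Theta b(s)-P_s\sigma(p)=\int(1-z^2-a)h\,d\sigma\ge0.$$

Now let $p\in\supp\sigma$ and $j(z)=n\int_{(z,1]}y\,d\omega(y)$. By \eqref{2.5}, the image of
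$a\sigma$ under $z$ is $j(z)\,dz$, and so $j\,dz\le(1-z^2)\,d\omega$. Since $dj=-nz\,d\omega$,
the function $(1-z^2)^{-n/2}j(z)$ is nonincreasing on $(0,1)$. Its limit at $1$ is at least
$c_n$, because $V$ has density at least $1$ at every point of its support \cite{al}. Therefore
$\omega\ge\omega_0$ on $(0,1)$. As $k$ is increasing, $P_s\sigma(p)\ge b(s)/2$.

It remains to show that $c\le\sqrt s\,b(s)\le C$. Let $y$ be the Euclidean coordinate vanishing
on the equator. Under $m$, it has a density proportional to $(1-y^2/n)^{(n-1)/2}$, which is at
most $C$ everywhere and at least $c$ on $[-1,1]$. Also $|\nabla y|^2\ge1/2$ when $|y|\le1$. The
function $\phi=P_s\sigma_0$ depends only on $y$, and $b(s)=\|P_{s/2}\sigma_0\|^2$. Thus
$\|\phi\|^2\le b(s)$ and $\|\nabla\phi\|^2\le b(s)/s$. The Sobolev inequality on $[-1,1]$ yields
$$b(s)^2=\phi^2|_{y=0}\le C\big(\|\phi\|^2+\|\phi\|\|\nabla\phi\|\big)\le Cb(s)/\sqrt s.$$
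Finally, $\Delta(y^2)\le2$ implies $\int y^2\phi\le2s$. So at least half of the mass of $\phi$
lies in $\{|y|\le2\sqrt s\}$, a set of measure at most $C\sqrt s$. Hence
$b(s)\ge\|\phi\|^2\ge c/\sqrt s$.
\end{proof}

For $s>0$, set $[\vz]_s^2=\|\nabla\vz\|^2+s^{-1}\|\vz\|^2$. We recall the usual form bound for
potentials of Kato type.

\begin{lem}\label{l2.2}
Let $U\ge0$ be smooth and suppose that $\int_0^sP_aU\,da\le\kappa$ on $X$. Then
$\int U\vz^2\le2\kappa[\vz]_s^2$ for all $\vz\in H^1(X)$.
\end{lem}
\begin{proof}
We may assume $U\not\equiv0$. Then $h=(s^{-1}-\Delta)^{-1}U$ satisfies
$0<h\le\kappa\sum_{j\ge0}e^{-j}\le2\kappa$. Testing its equation with $\vz^2/h$ gives
$\int U\vz^2/h\le[\vz]_s^2$.
\end{proof}

For a symmetric $2$-tensor $Z$ and a vector $\xi$, write
$$(\curl Z)_{kij}=\nabla_kZ_{ij}-\nabla_iZ_{kj},\qquad
(\xi\wedge Z)_{kij}=\xi_kZ_{ij}-\xi_iZ_{kj}.$$

\begin{lem}\label{l2.3}
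If $Z$ is a smooth symmetric $2$-tensor with constant trace, then for all $s>0$,
$$\langle Z,(1-P_s)Z\rangle\le C\sup_{[\vz]_s\le1}
\Big(\int(|\curl Z|+|\dv Z|)\,|\vz|\Big)^2.$$
\end{lem}
\begin{proof}
Subtracting a constant multiple of $I$ changes neither side, so let $\tr Z=0$. Decompose
$Z=\sum_kZ_k$, where $-\Delta_LZ_k=kZ_k$. Each $Z_k$ is trace-free. Integrating by parts and
commuting derivatives, we have
$$\|\nabla Z_k\|^2+\frac dn\|Z_k\|^2=\frac12\|\curl Z_k\|^2+\|\dv Z_k\|^2.$$
Consequently $k\|Z_k\|^2\le\|\curl Z_k\|^2+2\|\dv Z_k\|^2$. The operators $\curl$ and $\dv$
commute with $\Delta_L$, and $(1-e^{-sk})/k\le2/(k+s^{-1})$. Hence
$$\langle Z,(1-P_s)Z\rangle\le4\sum_{E\in\{\curl Z,\,\dv Z\}}
\langle E,(s^{-1}-\Delta_L)^{-1}E\rangle.$$
Each summand is the supremum of $\langle E,\xi\rangle^2$ over tensors $\xi$ with
$\langle\xi,(s^{-1}-\Delta_L)\xi\rangle\le1$. For such $\xi$, the inequalities $\mathcal R\ge0$ and
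$|\nabla|\xi||\le|\nabla\xi|$ give $[\,|\xi|\,]_s\le1$, and the lemma follows.
\end{proof}

\subsection{Smoothed varifolds and their Dirichlet forms}
For $\ez>0$, define
$$N=P_\ez(\nu\otimes\nu\,\sigma),\qquad\rho=\tr N=P_\ez\sigma,\qquad T=\rho I-N.$$
We suppress $\ez$ from the notation. By the first fact in Subsection 2.1, the tensors $N$ and
$T$ are smooth and positive definite, and stationarity becomes $\dv T=0$. Also $|N|\le\rho$ and
$\int\rho=\Theta$. Set
$$(\vz,\psi)_\rho=\int\rho\vz\psi,\qquad\ce(\vz,\psi)=\int T(\nabla\vz,\nabla\psi),\qquad
\cq(\vz,\psi)=\ce(\vz,\psi)-\frac12(\vz,\psi)_\rho.$$
We write $\|\vz\|_\rho^2$, $\ce(\vz)$ and $\cq(\vz)$ for the associated quadratic forms, and call
$\vz$ \emph{centered} if $\int\rho\vz=0$. The operators
$$D\vz=-\rho^{-1}\dv(T\nabla\vz)=-\Delta\vz+\rho^{-1}N:\nabla^2\vz,\qquad
\Lambda\vz=-\rho^{-1}\Delta\vz$$
are elliptic, nonnegative and self-adjoint on $L^2(\rho\,dm)$, and they obey the maximum
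principle. For a smooth hypersurface, $D$ is an approximation of $-\Delta_\Sigma$, and $\Lambda$
plays the role of the two-sided Dirichlet-to-Neumann map studied in \cite{zh}.

Lemmas \ref{l2.1} and \ref{l2.2} give, uniformly in $\ez$,
\begin{equation}\label{2.6}
P_s\rho\le C\Theta\max\{1,s^{-1/2}\}\quad(s>0),\qquad
\|\vz\|_\rho^2\le C\Theta\sqrt s\,[\vz]_s^2\quad(0<s\le1).
\end{equation}
Taking $s=1$ and using the Poincar\'e inequality on $X$, we get
\begin{equation}\label{2.7}
\Big\|\vz-\int\vz\Big\|_\rho^2\le C\Theta\|\nabla\vz\|^2.
\end{equation}
In particular, $\Lambda\ge c/\Theta$ on centered functions.

Let $\beta_\ez(s)$ be the integral of $\rho$ over $\{P_s\rho<c_0/\sqrt s\}$. If $s$ ranges over a
compact subset of $(0,1]$ and $\ez$ is small, then by Lemma \ref{l2.1} this set avoids a fixed
neighborhood of $\supp\sigma$. Thus $\beta_\ez\to0$ locally uniformly on $(0,1]$ as $\ez\to0$.

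\begin{lem}\label{l2.4}
For every Lipschitz function $\vz\ge0$ and $0<s\le1$,
$$\big\|\big(\vz-c_0^{-1}\sqrt s\,P_s(\rho\vz)\big)_+\big\|_\rho^2\le
C\Theta^2\sqrt s\,\|\nabla\vz\|^2+\beta_\ez(s)\|\vz\|_\infty^2.$$
\end{lem}
\begin{proof}
Where $P_s\rho\ge c_0/\sqrt s$, the function being estimated is at most
$|\vz-P_s(\rho\vz)/P_s\rho|$. By Jensen's inequality, this region contributes at most
$c_0^{-1}\sqrt s\,\mathrm H$, where
$$\mathrm H=\iint K_s(x,y)\rho(x)\rho(y)(\vz(x)-\vz(y))^2\,dm(x)\,dm(y).$$
Write $K_s(x,y)=\int K_{s/2}(x,z)K_{s/2}(z,y)\,dm(z)$ and compare both values of $\vz$ with
$\vz(z)$. By \eqref{2.1} and \eqref{2.6},
\begin{align*}
\mathrm H&\le4\|P_{s/2}\rho\|_\infty\int\rho(x)P_{s/2}\big((\vz-\vz(x))^2\big)(x)\,dm(x)\\
&\le\frac{C\Theta}{\sqrt s}\Big(s\int\rho\,P_{s/2}|\nabla\vz|^2+\|\vz-P_{s/2}\vz\|_\rho^2\Big)
\le C\Theta^2\|\nabla\vz\|^2,
\end{align*}
since $[\vz-P_{s/2}\vz]_s\le C\|\nabla\vz\|$. The rest of $X$ contributes at most
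$\beta_\ez(s)\|\vz\|_\infty^2$.
\end{proof}

We now come to the localized Reilly identity. For smooth $\vz$, let $u_\vz$ be the solution of
$$-\Delta u_\vz=\rho\vz-\int\rho\vz,\qquad\int u_\vz=0.$$
By \eqref{2.7}, $\|\nabla u_\vz\|^2\le C\Theta\|\vz\|_\rho^2$. For $s\ge0$, define
$$B_\vz=\vz N+\nabla^2u_\vz,\qquad
\tau_\vz(s)=\langle\rho\vz,P_s(\rho\vz)\rangle-\langle\vz N,P_s(\vz N)\rangle.$$
Notice that $\tau_\vz(0)=\int\vz^2(\rho^2-|N|^2)\ge0$.

\begin{lem}\label{l2.5}
For every smooth $\vz$ and $s>0$,
\begin{equation}\label{2.8}
\langle B_\vz,(1-P_s)B_\vz\rangle+\tau_\vz(0)=\tau_\vz(s)+2\cq\big(\vz,(1-P_s)u_\vz\big).
\end{equation}
If $\vz$ is centered, then
\begin{equation}\label{2.9}
\|B_\vz\|^2+\tau_\vz(0)=2\cq(\vz,u_\vz).
\end{equation}
\end{lem}
\begin{proof}
Put $\mu=\rho\vz$, $M=\vz N$ and $v=(1-P_s)u_\vz$. Then $\int v=0$, $-\Delta v=(1-P_s)\mu$ and
$(1-P_s)\nabla^2u_\vz=\nabla^2v$. The definition of $D$ and Bochner's formula give
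\begin{align*}
\langle M,\nabla^2v\rangle&=\langle\mu,\Delta v\rangle+\ce(\vz,v),\\
\langle\nabla^2u_\vz,\nabla^2v\rangle&=\langle\Delta u_\vz,\Delta v\rangle
-\langle\nabla u_\vz,\nabla v\rangle=-\langle\mu,\Delta v\rangle-(\vz,v)_\rho.
\end{align*}
Therefore
$$\langle B_\vz,(1-P_s)B_\vz\rangle=\langle M,(1-P_s)M\rangle-\langle\mu,(1-P_s)\mu\rangle
+2\cq(\vz,v),$$
which is \eqref{2.8}. As $s\to\infty$, we have $P_sZ\to d^{-1}(\int\tr Z)I$ for every symmetric
$2$-tensor $Z$. If $\vz$ is centered, then $P_s\mu$, $P_sM$ and $P_sB_\vz$ all tend to zero, and
\eqref{2.9} follows.
\end{proof}

Apply \eqref{2.9} to a centered eigenfunction $\vz$ of $D$ with eigenvalue $\lambda$. The
right-hand side equals $(2\lambda-1)\|\nabla u_\vz\|^2$, so $\lambda\ge1/2$. Thus $\cq$ is
nonnegative on centered functions, which is the counterpart of Theorem \ref{t1.1}. We shall use
the Cauchy--Schwarz inequality for $\cq$ on this space. Taking instead $\vz=\Lambda u$ in
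\eqref{2.9}, we obtain
\begin{equation}\label{2.10}
\ce(\Lambda u,u)\ge\cq(\Lambda u,u)\ge0\quad\mbox{for all smooth }u.
\end{equation}

For $t>0$, let $R_t=(1+t\Lambda)^{-1}$ and $A_t=t\Lambda R_t^2=R_t-R_t^2$. The operator $R_t$
preserves centered functions and does not increase $\|\cdot\|_\rho$, $\|\cdot\|_\infty$ or
$\|\nabla\cdot\|$.

\begin{lem}\label{l2.6}
If $f$ is smooth and centered, then $\cq(R_tf)\le\cq(f)$ for all $t>0$, and
$$\int_0^\infty\cq(A_tf)\,\frac{dt}t\le\frac12\cq(f).$$
\end{lem}
\begin{proof}
With $v=R_t^2f$, we have $R_tf=v+t\Lambda v$ and $\partial_tR_tf=-\Lambda v$. By \eqref{2.10},
$$\frac d{dt}\cq(R_tf)=-2\cq(v,\Lambda v)-2t\cq(\Lambda v)\le-\frac2t\cq(A_tf).$$
Both assertions follow by integration.
\end{proof}

\section{Proof of Theorem \ref{t1.2}}
\begin{proof}
We argue by contradiction. We first reduce the theorem to five propositions and then prove
them in turn.

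Let $\alpha\in(0,1)$ be small and $L_0\ge1$ be large. These two absolute constants will be fixed
at the end, and the constants $C$, $c$ below do not depend on them. Put
$$L=L_0\Theta,\qquad\delta=L_0^{-16}\Theta^{-6}.$$
Suppose that some $f_0\in C^\infty(X)$ with $\int f_0\,d\sigma=0$ satisfies
$$\int|\nabla^Vf_0|^2\,d\sigma<\Big(\frac12+\delta\Big)\int f_0^2\,d\sigma.$$
As $\ez\to0$, the measures $\rho\,dm$ and $T\,dm$ converge weakly to $\sigma$ and
$(I-\nu\otimes\nu)\sigma$. Centering and normalizing $f_0$, we obtain for all small $\ez$ a
centered function $f$ with
\begin{equation}\label{3.1}
\|f\|_\rho=1,\qquad\cq(f)\le\delta,\qquad\|f\|_\infty+\|\nabla f\|\le K_0,
\end{equation}
where $K_0\ge1$ does not depend on $\ez$. All statements below hold for sufficiently small $\ez$.
The threshold for $\ez$ may depend on $n$, $V$, $f_0$, $\alpha$ and $L_0$.

The first step replaces $f$ by a bounded approximate eigenfunction associated with a single
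scale $t$ of the operator $\Lambda$.

\begin{prop}\label{p3.1}
There exist $t\in[t_0,C\Theta]$, where $t_0>0$ is independent of $\ez$, and a smooth centered
function $w$ such that
\begin{gather}
c\le\|w\|_\rho\le C,\qquad\|w\|_\infty\le CL,\qquad\|\nabla w\|^2\le C/t,\label{3.2}\\
\|(D-\tfrac12)w\|_\rho^2\le C\delta,\qquad\|B_w\|^2+\tau_w(0)\le C\delta t,\label{3.3}
\end{gather}
and such that $F=w+Dw$ satisfies
\begin{equation}\label{3.4}
|F|\le CL,\qquad|\Delta F|\le CL\rho/t.
\end{equation}
\end{prop}

The second step gives pointwise control of $w$. Let $\Gamma=L^2\Theta/t$.

\begin{prop}\label{p3.2}
For $0<s\le1$, we have on $X$
$$P_s|\nabla w|^2\le C\Gamma/\sqrt s,\qquad|P_sw-w|^2\le C\Gamma\sqrt s.$$
\end{prop}

Now choose
\begin{equation}\label{3.5}
\zeta=\alpha\Theta^{-3/2},\qquad r=\frac{\zeta^2}\Gamma=\frac{\alpha^2t}{L_0^2\Theta^6}.
\end{equation}
Then $r\le C\alpha^2\Theta^{-5}\le1$, and $r$ is bounded below independently of $\ez$. Fix a
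smooth, odd, nondecreasing function $\psi$ on $\mathbb R$ with $\psi=1$ on $[1,\infty)$, and put
$$\chi=\psi(w/\zeta),\qquad\Phi=\chi w.$$
Thus $0\le\Phi\le|w|\le\Phi+\zeta$. We estimate the terms of \eqref{2.8} for $\vz=\Phi$ and
$s=r^2$.

\begin{prop}\label{p3.3}
We have $\tau_\Phi(r^2)\ge cr$.
\end{prop}

\begin{prop}\label{p3.4}
We have $\langle B_\Phi,(1-P_{r^2})B_\Phi\rangle+\tau_\Phi(0)\le C(\delta t+\alpha r)$.
\end{prop}

\begin{prop}\label{p3.5}
We have $\cq\big(\Phi,(1-P_{r^2})u_\Phi\big)\ge-C(\Theta\sqrt\delta+\alpha)r$.
\end{prop}

Insert these three estimates into \eqref{2.8} and divide by $r$. By \eqref{3.5},
$$c\le C\Big(\frac{\delta t}r+\Theta\sqrt\delta+\alpha\Big)\le
C\big(\alpha^{-2}L_0^{-14}+L_0^{-8}+\alpha\big).$$
This is false if we first take $\alpha$ small and then $L_0$ large. Hence \eqref{1.1} holds with
$c=L_0^{-16}$. Every smooth function on a closed embedded hypersurface extends smoothly to the
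sphere, so the bound on $\lambda_1(\Sigma)$ follows as well.
\end{proof}

It remains to prove the propositions.

\begin{proof}[Proof of Proposition \ref{p3.1}]
{\bf Step 1: choice of the scale.} By the spectral theorem for $\Lambda$,
$$\int_0^\infty\|A_tf\|_\rho^2\,\frac{dt}t=\frac16,\qquad
\int_0^\infty\|A_t^2f\|_\rho^2\,\frac{dt}t=\frac1{140}.$$
Since $(f,\Lambda f)_\rho\le K_0^2$ and $\Lambda\ge c/\Theta$ on centered functions, we also have
$\|A_t^2f\|_\rho^2\le\min\{tK_0^2,C\Theta/t\}$. So with $t_0=1/(600K_0^2)$ and a suitable
$t_1=C\Theta$, the part of the second integral over $[t_0,t_1]$ is at least $1/300$. By Lemma
\ref{l2.6} and \eqref{3.1},
$$\int_{t_0}^{t_1}\Big[\|A_t^2f\|_\rho^2-10^{-3}\Big(\|A_tf\|_\rho^2+\frac{\cq(A_tf)}\delta\Big)\Big]
\frac{dt}t\ge\frac1{400}.$$
Choose $t\in[t_0,t_1]$ at which the expression in brackets is at least $1/(400\log(t_1/t_0))$, and
let $G=A_tf/\|A_tf\|_\rho$. Since $A_t$ is a contraction on $L^2(\rho\,dm)$, the centered function
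$G$ satisfies
\begin{equation}\label{3.6}
\|G\|_\rho=1,\quad\|A_tG\|_\rho\ge c,\quad\cq(G)\le C\delta,\quad\|G\|_\infty+\|\nabla G\|\le K_1,
\end{equation}
where $K_1$ is independent of $\ez$.

{\bf Step 2: large values of $G$.} We claim that
\begin{equation}\label{3.7}
\|(|G|-L/2)_+\|_\rho^2\le C\delta.
\end{equation}
Let $G_a=e^{-aD}G$ and $U_a=e^{-aD}|G|\ge|G_a|$. By the spectral theorem for $D$, the maximum
principle and \eqref{2.10},
\begin{equation}\label{3.8}
\|G-e^2G_4\|_\rho^2\le4\cq(G),\qquad\|G_4\|_\infty+\|\nabla G_4\|\le K_1.
\end{equation}
Fix $x\in X$ and $s\in(0,1]$. For $0<a<4$, put $b=s+4-a$ and $K=K_b(x,\cdot)$. Using $\dv T=0$
and \eqref{2.3}, we find
$$\frac d{da}\int\rho U_aK=\int U_a\big(T:\nabla^2K-\rho\Delta K\big)
=-\int U_aN:\nabla^2K\le\frac1{2b}\int\rho U_aK.$$
Thus $\sqrt b\int\rho U_aK$ is nonincreasing in $a$, as in Huisken's formula \cite{hu}, and
$$\sqrt s\,P_s(\rho|G_4|)\le\sqrt5\,\vartheta,\qquad\mbox{where }\vartheta=P_{4+s}(\rho|G|).$$
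By the Cauchy--Schwarz inequality and \eqref{2.6}, $\|P_1(\rho|G|)\|^2\le C\Theta$. Then
\eqref{2.2} gives $\|P_{3+s}(\rho|G|)\|_{L^{18}(m)}\le C\Theta^{1/2}$, and Jensen's inequality gives
$$\int\rho\,\vartheta^{18}\le\int(P_1\rho)\big(P_{3+s}(\rho|G|)\big)^{18}\le C\Theta^{10}.$$
Choose $s$, independently of $\ez$, so that $\Theta^2\sqrt sK_1^2\le\delta$. For small $\ez$ we also
have $\beta_\ez(s)K_1^2\le\delta$. Lemma \ref{l2.4}, applied to $|G_4|$, and \eqref{3.8} now show
that $\|(|G|-C\vartheta)_+\|_\rho^2\le C\delta$. Hence the left-hand side of \eqref{3.7} is at most
$C\delta+CL^{-16}\Theta^{10}\le C\delta$.

{\bf Step 3: truncation.} Let $G^\sharp=\mathrm{sgn}(G)(|G|-L)_+$, and let $G^\sharp_0$ be the
centered function that differs from it by a constant. Since $y(y-L)\le(y-L/2)^2$, we get from
\eqref{3.7} that
$$\ce(G^\sharp)=\ce(G,G^\sharp)=\cq(G,G^\sharp_0)+\frac12(G,G^\sharp)_\rho
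\le\cq(G)^{1/2}\ce(G^\sharp)^{1/2}+C\delta.$$
So $\ce(G^\sharp)\le C\delta$. The centered function $H=G-G^\sharp_0$ therefore satisfies
\begin{equation}\label{3.9}
|H|\le CL,\qquad\|H-G\|_\rho^2\le C\delta,\qquad\cq(H)\le C\delta.
\end{equation}
After mollifying and centering again, we may assume that $H$ is smooth.

{\bf Step 4: construction of $w$.} Define
$$u=tR_t^2H,\qquad F=\Lambda u=A_tH,\qquad w=(1+D)^{-1}F.$$
These functions are smooth and centered. Since $t\Lambda F=(1-R_t)^2H$, we obtain \eqref{3.4} and
$\|\nabla F\|^2=(F,\Lambda F)_\rho\le C/t$. By \eqref{3.6}, \eqref{3.9} and Lemma \ref{l2.6}, for
large $L_0$,
$$c\le\|F\|_\rho\le C,\qquad\cq(F)\le C\delta,\qquad\cq(u)\le C\delta t^2.$$
Let $\eta=(D-\frac12)w=F-\frac32w$. The spectral theorem for $D$ gives $\|\eta\|_\rho^2\le\cq(F)$
and $\cq(w)\le\cq(F)$. This proves the first estimates in \eqref{3.2} and \eqref{3.3}. The maximum
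principle gives $\|w\|_\infty\le CL$. By \eqref{2.10},
$$\langle\nabla F,\nabla w\rangle=\|\nabla w\|^2+\ce(w,\Lambda w)\ge\|\nabla w\|^2,$$
which completes the proof of \eqref{3.2}.

Finally, $u_w$ differs from $\frac23(u-u_\eta)$ by a constant, and
$(\eta,u_\eta)_\rho=\|\nabla u_\eta\|^2\ge0$. Thus \eqref{2.9} yields
$$\|B_w\|^2+\tau_w(0)=2(\eta,u_w)_\rho\le\frac43(\eta,u)_\rho=\frac43\cq(w,u)\le C\delta t.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.2}]
Let $h=w-F$, so that $|h|\le CL$. The equation for $w$ reads $\Delta w-h=\rho^{-1}N:\nabla^2w$.
Since $|N|\le\rho$,
\begin{equation}\label{3.10}
(\Delta w-h)^2\le|\nabla^2w|^2.
\end{equation}
Fix $x\in X$, write $K=K_s(x,\cdot)$, and set
$$E(s)=\int K|\nabla w|^2,\quad E_F(s)=\int K|\nabla F|^2,\quad
q(s)=\int K\,(h+\nabla\log K\cdot\nabla w)^2.$$
We have $\dv(\Delta w\nabla w-\nabla^2w\nabla w)=(\Delta w)^2-|\nabla^2w|^2-|\nabla w|^2$.
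Multiplying by $K$ and integrating by parts twice gives
$$\int K\big[(\Delta w)^2-|\nabla^2w|^2\big]=E(s)-E'(s)+\int\nabla^2K(\nabla w,\nabla w).$$
Moreover, since $2\nabla h\cdot\nabla w\ge|\nabla w|^2-|\nabla F|^2$,
$$-2\int Kh\Delta w\ge E(s)-E_F(s)+2\int h\nabla K\cdot\nabla w.$$
Combining these two relations with \eqref{3.10} and \eqref{2.3}, we obtain
$$E'(s)+\frac{E(s)}{2s}\ge2E(s)+q(s)-E_F(s).$$
In other words, $J(s)=\sqrt s\,e^{-2s}E(s)$ satisfies $J'\ge\sqrt s\,e^{-2s}(q-E_F)$. As
$J(s)\to0$ when $s\to\infty$,
\begin{equation}\label{3.11}
J(s)+\int_s^\infty\sqrt a\,e^{-2a}q(a)\,da\le\int_0^\infty\sqrt a\,e^{-2a}E_F(a)\,da.
\end{equation}
Now $|\nabla F|^2=\frac12\Delta(F^2)-F\Delta F$. By \eqref{3.4}, \eqref{2.6} and $t\le C\Theta$,
$$\int_j^{j+1}E_F(a)\,da\le CL^2(1+\Theta/t)\le C\Gamma\qquad(j=0,1,2,\dots).$$
So the right-hand side of \eqref{3.11} is at most $C\Gamma$, and the first assertion follows.

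For the second, $|\partial_sP_sw(x)|=|\int\nabla K\cdot\nabla w|\le CL+\sqrt{q(s)}$. Hence, for
$s\le1$,
$$|P_sw(x)-w(x)|\le CLs+\Big(\int_0^s\sqrt a\,q(a)\,da\Big)^{1/2}\Big(\int_0^s\frac{da}{\sqrt a}\Big)^{1/2}
\le C(\Gamma\sqrt s)^{1/2},$$
where we used \eqref{3.11} and $L^2\le C\Gamma$.
\end{proof}

In the remaining three proofs, $s=r^2$.

\begin{proof}[Proof of Proposition \ref{p3.3}]
Let $\mu=\rho\Phi\ge0$ and $M=\Phi N$. Then $M=M^\circ+\frac\mu dI$ and
$|M^\circ|\le(1-\frac1d)^{1/2}\mu$. By \eqref{2.4},
$$\langle M,P_sM\rangle\le\Big[\frac1d+e^{-2s}\Big(1-\frac1d\Big)\Big]\langle\mu,P_s\mu\rangle,$$
and so $\tau_\Phi(s)\ge cs\langle\mu,P_s\mu\rangle$.

Next, $|\nabla\Phi|\le C|\nabla w|$. Lemma \ref{l2.4} and \eqref{3.2} imply
$$\|\Phi\|_\rho^2\le c_0^{-1}r\langle\mu,P_s\mu\rangle
+C\|\Phi\|_\rho\big(\Theta^2r/t+\beta_\ez(s)L^2\big)^{1/2}.$$
Here $\Theta^2r/t\le\alpha^2$, and $\beta_\ez(s)\to0$ as $\ez\to0$. Also
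$\|\Phi\|_\rho\ge\|w\|_\rho-\zeta\Theta^{1/2}\ge c-\alpha$. For small $\alpha$ and $\ez$, we conclude
that $\langle\mu,P_s\mu\rangle\ge c/r$, and hence $\tau_\Phi(s)\ge cr$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.4}]
By \eqref{3.2} and \eqref{3.3}, $\|Dw\|_\rho\le C$. Testing $Dw$ with the truncation of $w$ at
$\pm\zeta$, we get
\begin{equation}\label{3.12}
\int_{\{|w|<\zeta\}}T(\nabla w,\nabla w)\le\zeta\int\rho|Dw|\le C\zeta\Theta^{1/2}.
\end{equation}
Put
$$Z=B_\Phi-\chi B_w=\nabla^2u_\Phi-\chi\nabla^2u_w,\qquad Y=\nabla u_\Phi-\chi\nabla u_w.$$
Then $\tr Z=\int\rho\Phi$ is constant, and $\|Y\|^2\le C\Theta$. For every smooth $u$ on $X$,
$$\dv\nabla^2u=\nabla\Delta u+\nabla u,\qquad\curl\nabla^2u=-\frac1n\nabla u\wedge I.$$
Using $\nabla^2u_w=B_w-wN$, we find
\begin{align*}
\dv Z&=-B_w\nabla\chi-wT\nabla\chi+Y,\\
\curl Z&=-\nabla\chi\wedge B_w+w\nabla\chi\wedge N-\frac1nY\wedge I.
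\end{align*}
Diagonalizing $N$ shows that $|T\xi|^2\le\rho T(\xi,\xi)$ and $|\xi\wedge N|^2\le2\rho T(\xi,\xi)$.
Also $|Y\wedge I|^2=2n|Y|^2$. Therefore
\begin{equation}\label{3.13}
|\curl Z|+|\dv Z|\le C\Big(|\nabla\chi||B_w|+|w|\sqrt{\rho\,T(\nabla\chi,\nabla\chi)}+|Y|\Big).
\end{equation}

Let $[\vz]_s\le1$. By Proposition \ref{p3.2} and \eqref{3.5},
$\int_0^sP_a|\nabla w|^2\,da\le C\Gamma r=C\zeta^2$. Since $|\nabla\chi|\le C|\nabla w|/\zeta$, Lemma
\ref{l2.2} gives $\int|\nabla\chi|^2\vz^2\le C$, and so
$$\Big(\int|\nabla\chi||B_w||\vz|\Big)^2\le C\|B_w\|^2.$$
By \eqref{2.6} and \eqref{3.12},
$$\Big(\int|w|\sqrt{\rho\,T(\nabla\chi,\nabla\chi)}\,|\vz|\Big)^2\le
C\|\vz\|_\rho^2\int_{\{|w|<\zeta\}}T(\nabla w,\nabla w)\le C\zeta\Theta^{3/2}r=C\alpha r.$$
Finally, $(\int|Y||\vz|)^2\le C\Theta r^2\le C\alpha r$. Lemma \ref{l2.3} and \eqref{3.13} now yield
$$\langle B_\Phi,(1-P_s)B_\Phi\rangle\le2\|B_w\|^2+2\langle Z,(1-P_s)Z\rangle
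\le C(\|B_w\|^2+\alpha r).$$
Since $\tau_\Phi(0)\le\tau_w(0)$, the proposition follows from \eqref{3.3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.5}]
Let $v=\int_0^sP_a(\rho\Phi)\,da\ge0$. Then $(1-P_s)u_\Phi=v-s\int\rho\Phi$, and so
$$\cq\big(\Phi,(1-P_s)u_\Phi\big)=\cq(\Phi,v)+\frac s2\Big(\int\rho\Phi\Big)^2\ge\cq(\Phi,v).$$
By \eqref{2.6}, $\int_0^sP_a\rho\,da\le C\Theta r$. Schur's test gives $\|v\|_\rho\le C\Theta r$.

We claim that
\begin{equation}\label{3.14}
v(x)\le C\zeta\Theta r\quad\mbox{whenever }|w(x)|\le\zeta.
\end{equation}
By Proposition \ref{p3.2}, $|P_aw-w|\le C\zeta$ on $X$ for $0\le a\le s$. In particular,
$\Phi\le C\zeta+P_{s-a}|w|$. Together with \eqref{2.1}, the same proposition gives
$$P_s(w^2)(x)\le(P_sw(x))^2+2sP_s|\nabla w|^2(x)\le C\zeta^2.$$
Let $(W_a)$ be the diffusion with generator $\Delta$ started at $x$, and let
$\ell=\int_0^s\rho(W_a)\,da$. By the Markov property,
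$$\mathbb E\,\ell^2\le2\Big\|\int_0^sP_a\rho\,da\Big\|_\infty^2\le C\Theta^2r^2,$$
and
\begin{align*}
v(x)&\le C\zeta\Theta r+\int_0^sP_a\big(\rho\,P_{s-a}|w|\big)(x)\,da\\
&=C\zeta\Theta r+\mathbb E\big[\ell\,|w(W_s)|\big]\le C\zeta\Theta r.
\end{align*}
This proves \eqref{3.14}.

Write $\Phi=\Psi(w)$, where $\Psi(y)=y\psi(y/\zeta)$. Then $|\Psi'|\le C$, $y\Psi'(y)\ge\Psi(y)$ and
$|\Psi''|\le C/\zeta$, and $\Psi''$ vanishes outside $(-\zeta,\zeta)$. By the chain rule,
$$\rho\,(D-\tfrac12)\Phi\ge\rho\,\Psi'(w)(D-\tfrac12)w-\Psi''(w)T(\nabla w,\nabla w).$$
Multiply by $v$ and integrate. By \eqref{3.3}, \eqref{3.14} and \eqref{3.12},
$$\cq(\Phi,v)\ge-C\sqrt\delta\,\|v\|_\rho-C\Theta r\int_{\{|w|<\zeta\}}T(\nabla w,\nabla w)
\ge-C\big(\Theta\sqrt\delta+\zeta\Theta^{3/2}\big)r.$$
Since $\zeta\Theta^{3/2}=\alpha$, the proof is complete.
\end{proof}

\section{Some applications}
We return to the unit sphere. Theorem \ref{t1.2} applies directly to singular minimal
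hypersurfaces, such as links of area-minimizing hypercones. It also applies to closed immersed
minimal hypersurfaces, where \eqref{1.1} concerns restrictions of functions on the sphere.

For embedded minimal surfaces of genus $g$ in $\sph^3$, the compactness theorem of Choi and
Schoen \cite{csc} implies $\lambda_1\ge1+\epsilon_g$ for some unspecified $\epsilon_g>0$; see
\cite{zh}. Theorem \ref{t1.2} makes the dependence on $g$ polynomial.

\begin{prop}\label{p4.1}
Every closed embedded minimal surface $\Sigma\subset\sph^3$ of genus $g$ satisfies
$\lambda_1(\Sigma)\ge1+c(g+1)^{-6}$.
\end{prop}
\begin{proof}
Yang and Yau \cite{yy} proved that $\lambda_1(\Sigma)|\Sigma|\le8\pi(g+1)$. Since
$\lambda_1(\Sigma)\ge1$, this gives $\Theta\le2(g+1)$, and Theorem \ref{t1.2} applies.
\end{proof}

Our second application is a Liouville theorem whose exponent exceeds $1/2$ by an amount
independent of the dimension. Below, $c\le1/2$ is the constant in Theorem \ref{t1.2}.

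\begin{prop}\label{p4.2}
Let $\mathcal C\subset\mathbb R^{n+2}$ be the cone over a closed embedded minimal hypersurface
$\Sigma\subset\sph^{n+1}$, $n\ge2$, and let $\Theta$ be its density at the vertex. Put
$\gamma=\frac12+c\,\Theta^{-6}$. If $u$ is harmonic on $\mathcal C\setminus\{0\}$, bounded near $0$,
and $u(x)=o(|x|^\gamma)$ as $|x|\to\infty$, then $u$ is constant.
\end{prop}
\begin{proof}
The density of $\mathcal C$ is $|\Sigma|/|\sph^n|$. Expand $u$ in eigenfunctions of $\Sigma$. Since $u$
is bounded near $0$, the coefficient belonging to $\lambda_j$ is a multiple of $|x|^{\gamma_j}$, where
$\gamma_j\ge0$ and $\gamma_j(\gamma_j+n-1)=\lambda_j$. For $j\ge1$, Theorem \ref{t1.2} gives
$\lambda_j\ge n\gamma\ge\gamma(\gamma+n-1)$, so $\gamma_j\ge\gamma$. The growth assumption forces all
these coefficients to vanish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} W.K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972) 417--491.

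\bibitem{bgl} D. Bakry, I. Gentil, M. Ledoux, Analysis and Geometry of Markov Diffusion Operators,
Springer, Cham, 2014.

\bibitem{be} A.L. Besse, Einstein Manifolds, Springer, Berlin, 1987.

\bibitem{ck} L.A. Caffarelli, C.E. Kenig, Gradient estimates for variable coefficient parabolic
equations and singular perturbation problems, Amer. J. Math. 120 (1998) 391--439.

\bibitem{ch} R. Chen, Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with
constant scalar curvature, arXiv:2611.26893.

\bibitem{cly} S.Y. Cheng, P. Li, S.T. Yau, Heat equations on minimal submanifolds and their
applications, Amer. J. Math. 106 (1984) 1033--1065.

\bibitem{cs} J. Choe, M. Soret, First eigenvalue of symmetric minimal surfaces in $\sph^3$,
Indiana Univ. Math. J. 58 (2009) 269--281.

\bibitem{csc} H.I. Choi, R. Schoen, The space of minimal embeddings of a surface into a
three-dimensional manifold of positive Ricci curvature, Invent. Math. 81 (1985) 387--394.

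\bibitem{cw} H.I. Choi, A.N. Wang, A first eigenvalue estimate for minimal hypersurfaces,
J. Differential Geom. 18 (1983) 559--562.

\bibitem{co} H.O. Cordes, \"Uber die erste Randwertaufgabe bei quasilinearen
Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen, Math. Ann. 131 (1956) 278--312.

\bibitem{dss} J.A.J. Duncan, Y. Sire, J. Spruck, An improved eigenvalue estimate for embedded
minimal hypersurfaces in the sphere, Int. Math. Res. Not. (18) (2024) 12556--12567.

\bibitem{ha} R.S. Hamilton, A matrix Harnack estimate for the heat equation, Comm. Anal. Geom. 1
(1993) 113--126.

\bibitem{hsu} H. Hess, R. Schrader, D.A. Uhlenbrock, Kato's inequality and the spectral
distribution of Laplacians on compact Riemannian manifolds, J. Differential Geom. 15 (1980) 27--37.

\bibitem{hu} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow,
J. Differential Geom. 31 (1990) 285--299.

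\bibitem{ji} R. Jiang, Lipschitz continuity of solutions of Poisson equations in metric measure
spaces, Potential Anal. 35 (2011) 67--88.

\bibitem{jtz} A. Jim\'enez, C. Tapia Chinchay, D. Zhou, A lower bound for the first eigenvalue of a
minimal hypersurface in the sphere, arXiv:2405.20545.

\bibitem{krs} P. Koskela, K. Rajala, N. Shanmugalingam, Lipschitz continuity of Cheeger-harmonic
functions in metric measure spaces, J. Funct. Anal. 202 (2003) 147--173.

\bibitem{ku} R. Kusner, Comparison surfaces for the Willmore problem, Pacific J. Math. 138 (1989)
317--345.

\bibitem{la} H.B. Lawson, Complete minimal surfaces in $S^3$, Ann. of Math. 92 (1970) 335--374.

\bibitem{re} R.C. Reilly, Applications of the Hessian operator in a Riemannian manifold,
Indiana Univ. Math. J. 26 (1977) 459--472.

\bibitem{sw} U. Semmelmann, G. Weingart, The standard Laplace operator, Manuscripta Math. 158
(2019) 273--293.

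\bibitem{ty} Z. Tang, W. Yan, Isoparametric foliation and Yau conjecture on the first eigenvalue,
J. Differential Geom. 94 (2013) 521--540.

\bibitem{yy} P.C. Yang, S.T. Yau, Eigenvalues of the Laplacian of compact Riemann surfaces and
minimal submanifolds, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980) 55--63.

\bibitem{yau} S.T. Yau, Problem section, in: Seminar on Differential Geometry, Ann. of Math. Stud.
102, Princeton Univ. Press, Princeton, NJ, 1982, pp. 669--706.

\bibitem{yu} J. Yu, On the first eigenvalue of embedded minimal hypersurfaces in the unit sphere,
arXiv:2606.10962.

\bibitem{zh} Y. Zhao, The first eigenvalue of embedded minimal hypersurfaces in the unit sphere,
arXiv:2603.20890.

\end{thebibliography}
\end{document}
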